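# Galerkin proper generalized decompositions of parabolic problems: existence, convergence and breakdown

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Galerkin proper generalized decomposition (PGD) of linear parabolic problems into products of a function of time and a function of space. The defining equations have no underlying energy, and their solvability and convergence have remained open. For time-independent convection–diffusion–reaction operators and separable loads, we prove that Galerkin decompositions exist in every rank up to that of the solution. The progressive method has square-summable errors in the $L^2(H^1)\cap H^1(H^{-1})$-norm, whichever modes are selected, and also when the inner iteration is truncated. If the load has some temporal regularity, every simultaneous decomposition of rank $m$ has error $O(e^{-c\sqrt m})$. Separability cannot be dropped: for a travelling-wave load of rank two, no first mode exists. However, the method with finitely many inner iterations and an update of the time functions converges for every square-integrable load, under a density condition on the starting functions.

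**Key words:** parabolic partial differential equations, proper generalized decomposition, low-rank approximation, Galerkin orthogonality, Sylvester equations

## 1 Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, let $T>0$, and let $f\in L^2(0,T;L^2(\Omega))$. This paper concerns the problem

$$
\begin{aligned}
\partial_tu-\nabla\cdot(K\nabla u)+\boldsymbol b\cdot\nabla u+c_0u&=f&&\text{in }\Omega\times(0,T),\\
u&=0&&\text{on }\partial\Omega\times(0,T),\\
u(0)&=0&&\text{in }\Omega .
\end{aligned}\tag{1.1}
$$

The coefficients are bounded and independent of time, $K$ is symmetric and uniformly positive definite, and the spatial operator is coercive on $H^1_0(\Omega)$. The heat equation is the main example.

The proper generalized decomposition (PGD) approximates $u$ by a short sum $\sum_i\lambda_i(t)w_i(x)$, without computing any snapshots of $u$. It goes back to Ladevèze [18]. In its Galerkin form, the residual is required to be orthogonal to all variations of the factors. There are three standard versions, see Nouy [20]. The *progressive* method computes one term at a time. The progressive method *with update* recomputes all time functions after each new term. The *simultaneous* decomposition, also called the optimal Galerkin PGD, determines all terms together from a nonlinear pseudo-eigenproblem. For the use and the a posteriori verification of the Galerkin PGD, we refer to [9].

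For symmetric coercive problems, the Galerkin conditions are the Euler–Lagrange equations of an energy, and convergence follows from the theory of greedy algorithms [15, 19]. The time derivative in (1.1) destroys this structure. Cancès, Ehrlacher and Lelièvre [8, Section 2] showed, for a stationary periodic convection–diffusion problem with a parameter, that the nonsymmetric Galerkin equations may have only the zero solution. The available convergence theorems therefore concern other algorithms, chiefly those that minimize a norm of the residual and thus work with normal equations [1, 5, 8]. To our knowledge, neither existence nor convergence has been established for any of the three Galerkin versions, even for the heat equation with a load of the form $\rho(t)g(x)$.

Related questions have been studied for matrix equations. Galerkin projection and the alternating direction implicit (ADI) iteration agree when the shifts are mirrored Ritz values, and for Lyapunov equations the residual is then orthogonal to the projection space [12, 16]. Flagg and Gugercin [16] observed numerically that such shifts give nearly optimal low-rank approximations. In the symmetric case they are related to energy minimization [3], and greedy rank-one updates are analysed in [6, 17].

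In this work, we answer the existence and convergence questions for (1.1). For separable loads, Galerkin decompositions exist (Theorem 4.1), the progressive method converges at the rate $m^{-1/2}$ for the best of its first $m$ iterates (Theorem 4.2), and simultaneous decompositions converge root-exponentially under mild temporal regularity (Theorem 4.3). These bounds hold for *every* solution of the Galerkin equations, so no dominant mode has to be identified. Existence fails for loads of rank two, on every domain and for every operator in (1.1) (Theorem 4.4). With truncated inner iterations and an update, the method converges for all loads (Theorem 4.5).

The analysis has three main ingredients. Section 2 reduces the error to a dual norm of the residual. In Section 3 we observe that a Galerkin step acts on the residual as an orthogonal projection in $L^2$. The $L^2$-norm of the residual thus replaces the missing energy, and after stating the results in Section 4, we show in Section 5 that its decrease controls the error. The second ingredient, in Section 6, is a fixed-point argument for characteristic polynomials. The third, in Section 7, is that the coefficient matrix of a decomposition and its inverse both solve Sylvester equations with rank-one data. This bounds the residual by the smallest singular value of that matrix. Sections 8 and 9 treat general loads, and Section 10 addresses the sharpness of the rates.

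We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the continuity constant $M$ defined below.

## 2 Functional setting

Set $H:=L^2(\Omega)$, $V:=H^1_0(\Omega)$, $\mathcal T:=L^2(0,T)$ and $\mathcal T_1:=\{\lambda\in H^1(0,T):\lambda(0)=0\}$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ over $\Omega$, $(0,T)$ or $\Omega\times(0,T)$, according to the argument. Spaces are real, and are complexified when complex shifts occur. The *rank* of a space-time function is the least number of products $\lambda\otimes w$ whose sum represents it, possibly infinite. The functions of rank at most $m$ form a closed subset of $L^2$.

Define $A:V\to V'$ by
$$
\langle Av,w\rangle=a(v,w):=(K\nabla v,\nabla w)+(\boldsymbol b\cdot\nabla v+c_0v,w).
$$
We equip $V$ with the norm $\|v\|_V^2:=a(v,v)$ and $V'$ with the dual norm. Let $M\ge1$ and $\alpha>0$ satisfy
$$
|a(v,w)|\le M\|v\|_V\|w\|_V,\qquad \alpha\|v\|^2\le\|v\|_V^2 .
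$$
Then $\|g\|_{V'}\le\alpha^{-1/2}\|g\|$ for $g\in H$, and the numerical range of $a$ lies in
$$
\Sigma:=\{\zeta\in\mathbb C:\ \operatorname{Re}\zeta\ge\alpha,\ |\zeta|\le M\operatorname{Re}\zeta\}.
$$
Let $A_s$ be the symmetric part of $A$, which is the Riesz map of $V$. Put $\gamma:=1+\|A-A_s\|_{V\to V'}\le1+M$. For the heat equation, one can take $\gamma=M=1$ and $\alpha$ equal to the first Dirichlet eigenvalue.

Let $X:=L^2(0,T;V)$ and $Y:=\{v\in X\cap H^1(0,T;V'):v(0)=0\}$, with
$$
\|v\|_Y^2:=\|\partial_tv\|_{X'}^2+\|v\|_X^2+\|v(T)\|^2 .
$$
With $L:=\partial_t+A$, problem (1.1) reads $Lu=f$, $u\in Y$. The following lemma is a perturbation of the inf-sup identity for the heat operator, see [13, Theorem 2.1] and [14, Section 2].

**Lemma 2.1 (Error and residual).** *For all $v\in Y$, we have $\gamma^{-1}\|Lv\|_{X'}\le\|v\|_Y\le\gamma\|Lv\|_{X'}$.*

*Proof.* Expanding the square gives $\|\partial_tv+A_sv\|_{X'}=\|v\|_Y$. This differs from $\|Lv\|_{X'}$ by at most $(\gamma-1)\|v\|_X$. Finally, $\|v\|_X\le\|v\|_Y$, and testing $Lv$ with $v$ gives $\|v\|_X\le\|Lv\|_{X'}$. ∎

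Let $D$ be the time derivative on $\mathcal T$, with domain $\mathcal T_1$. Since $\operatorname{Re}(D\lambda,\lambda)=\frac12|\lambda(T)|^2$, we have $\|(D+\zeta)^{-1}\|\le1/\operatorname{Re}\zeta$ for $\operatorname{Re}\zeta>0$. We measure the regularity of $\rho\in\mathcal T$ by
$$
\varepsilon_\rho(\kappa):=\inf_{\eta\in H^1_0(0,T)}\big(\|\rho-\eta\|+\kappa^{-1}\|\eta'\|\big).
$$
This function decreases to zero as $\kappa\to\infty$. By interpolation, it is $O(\kappa^{-s})$ if $\rho\in H^s(0,T)$ with $0<s<\frac12$, which covers all piecewise smooth functions. For $\eta\in H^1_0(0,T)$ we have $\eta-\zeta(D+\zeta)^{-1}\eta=(D+\zeta)^{-1}\eta'$, and therefore
$$
\|\rho-\zeta(D+\zeta)^{-1}\rho\|\le(1+M)\,\varepsilon_\rho(|\zeta|)\qquad\forall\,\zeta\in\Sigma. \tag{2.1}
$$

## 3 Galerkin decompositions

### 3.1 Definition and residual identity

**Definition 3.1 (Galerkin decomposition).** Let $z=\sum_{i=1}^m\lambda_i\otimes w_i$, with linearly independent $\lambda_i\in\mathcal T_1$ and linearly independent $w_i\in V$. We call $z$ a *Galerkin decomposition of rank $m$* for the load $r\in X'$ if
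$$
\langle r-Lz,\ \lambda_i\otimes v+\eta\otimes w_i\rangle=0\qquad\forall\,v\in V,\ \eta\in\mathcal T,\ 1\le i\le m. \tag{3.1}
$$
A Galerkin decomposition of rank one is called a *Galerkin mode*.

We write $\Lambda:=\operatorname{span}\{\lambda_i\}$ and $W:=\operatorname{span}\{w_i\}$. The $L^2$-orthogonal projections onto these spaces are denoted by $Q$ and $P$.

**Lemma 3.2 (Residual identity).** *Let $z$ be a Galerkin decomposition for $r\in L^2(0,T;H)$. Then $AW\subset H$ and*
$$
r-Lz=\big((I-Q)\otimes(I-P)\big)r. \tag{3.2}
$$

*Proof.* Testing with $\lambda_j\otimes v$ shows that $\sum_i(\lambda_i,\lambda_j)Aw_i\in H$ for every $j$. Hence $AW\subset H$. It follows that $Lz=\sum_i(D\lambda_i\otimes w_i+\lambda_i\otimes Aw_i)$ belongs to $\mathcal T\otimes W+\Lambda\otimes H$. By (3.1) and density, $r-Lz$ is orthogonal to this space, whose orthogonal complement is $\Lambda^\perp\otimes W^\perp$. ∎

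For rank-one updates of symmetric Lyapunov equations, this identity underlies the proof that the residual stays positive semidefinite, see [17, Theorem 2.4] and [6]. Here it shows that an exact Galerkin step increases neither the $L^2$-norm nor the rank of the residual.

### 3.2 Alternating sweeps

For $r\in X'$, $0\neq\lambda\in C[0,T]$ and $0\ne w\in V$, define
$$
r[\lambda]:=\int_0^T\lambda r\,\mathrm dt\in V',\qquad r\langle w\rangle:=\langle r(\cdot),w\rangle\in\mathcal T,\qquad
\nu(\lambda):=\frac{\lambda(T)^2}{2\|\lambda\|^2},\qquad\mu(w):=\frac{a(w,w)}{\|w\|^2}.
$$
In practice, modes are approximated by alternating between the two parts of (3.1). Given $\lambda^\circ$ with $r[\lambda^\circ]\ne0$, a *sweep* computes $w\in V$ and then $\lambda\in\mathcal T_1$ from
$$
\|\lambda^\circ\|^2\big(A+\nu(\lambda^\circ)\big)w=r[\lambda^\circ],\qquad\|w\|^2\big(D+\mu(w)\big)\lambda=r\langle w\rangle. \tag{3.3}
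$$
Testing these equations with $w$ and $\lambda$ shows successively that
$$
w\ne0,\qquad r\langle w\rangle\ne0,\qquad\lambda\neq0,\qquad r[\lambda]\ne0. \tag{3.4}
$$
So the next sweep can start from $\lambda$. The Galerkin modes are exactly the outputs $\lambda\otimes w$ of sweeps with $\lambda=\lambda^\circ$.

We call a sweep, and its output $\lambda\otimes w$, *admissible* if
$$
\nu(\lambda^\circ)\le\mu(w)+2\nu(\lambda). \tag{3.5}
$$
Every Galerkin mode is admissible, and so is every sweep with $\lambda^\circ(T)=0$. If (3.5) fails, then $\nu(\lambda^\circ)>\alpha$ and $\nu(\lambda)<\nu(\lambda^\circ)/2$. Hence at most $1+\log_2^+(\nu(\lambda^\circ)/\alpha)$ consecutive sweeps can fail the test, whether or not the alternating iteration converges.

### 3.3 Progressive methods

Both methods start from $u_0=0$, and we write $r_m:=f-Lu_m$.

The *progressive method* sets $u_{m+1}:=u_m+\lambda\otimes w$, where $\lambda\otimes w$ is the output of any admissible sweep for the load $r_m$. If $r_m=0$, it sets $u_{m+1}:=u_m$.

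The *method with update* starts from $W_0:=\{0\}$. At step $m$, it performs $k_m$ sweeps for the load $r_m$ from a starting function $\lambda_m^\circ\in\mathcal T_1$. Here $1\le k_m\le k_{\max}$ for some fixed $k_{\max}$, and (3.5) is not required. With $w$ the last space function computed, it sets $W_{m+1}:=W_m+\operatorname{span}\{w\}$. If $r_m[\lambda_m^\circ]=0$, it sets $W_{m+1}:=W_m$. The iterates $u_m\in\mathcal T_1\otimes W_m$ are defined by
$$
\langle f-Lu_m,\eta\otimes v\rangle=0\qquad\forall\,\eta\in\mathcal T,\ v\in W_m. \tag{3.6}
$$

## 4 Main results

A load is called *separable* if $f=\rho\otimes g$ with nonzero $\rho\in\mathcal T$ and $g\in H$.

**Theorem 4.1 (Existence).** *Let $f$ be separable. For every integer $m$ with $1\le m\le\operatorname{rank}u$, there is a Galerkin decomposition of rank $m$ for $f$.*

**Theorem 4.2 (Progressive method).** *Let $f$ be separable. Then every nonzero residual of the progressive method is separable, and thus has a Galerkin mode. For every choice of admissible sweeps,*
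$$
\sum_{m=0}^\infty\|u-u_m\|_Y^2\le\frac{\gamma^2M^2}{\alpha}\,\|f\|^2. \tag{4.1}
$$
*In particular, $u_m\to u$ in $Y$, and $\min_{j<m}\|u-u_j\|_Y\le\gamma M(\alpha m)^{-1/2}\|f\|$.*

**Theorem 4.3 (Simultaneous decomposition).** *Let $f=\rho\otimes g$ be separable, and let $\delta:=1/(6\sqrt M)$. Every Galerkin decomposition $z$ of rank $m$ for $f$ satisfies*
$$
\|u-z\|_Y\lesssim\alpha^{-1/2}\|g\|\Big(e^{-\delta\sqrt m}\|\rho\|+\varepsilon_\rho\big(\alpha e^{\delta\sqrt m}\big)\Big). \tag{4.2}
$$
*The right-hand side always tends to zero. It is $O(e^{-s\delta\sqrt m})$ if $\rho\in H^s(0,T)$ with $0<s<\frac12$.*

**Theorem 4.4 (Breakdown in rank two).** *Let $g_1,g_2\in H$ be linearly independent, and set*
$$
G^2:=\|g_1\|^2+\|g_2\|^2,\qquad\sigma:=\min_\theta\|A^{-1}(g_1\cos\theta+g_2\sin\theta)\|>0 .
$$
*If $\omega>\big(8+\frac9{\alpha T}\big)\frac G\sigma$, then the load $f=g_1\cos\omega t+g_2\sin\omega t$ has no Galerkin mode.*

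For instance, the smooth load $\cos(\omega t-x_1)$ has no Galerkin mode when $\omega$ is large. A progressive method that requires exact modes cannot then take its first step.

**Theorem 4.5 (Method with update).** *Let $f\in L^2(0,T;H)$ be arbitrary.*

*(i) If the cluster points of $(\lambda_m^\circ)$ in $C[0,T]$ span a dense subspace of $\mathcal T$, then $u_m\to u$ in $Y$.*

*(ii) Put $h_m:=f-\partial_tu_m$. If $r_m\neq0$, then some function $\lambda^\circ=\sin(k\pi t/T)$ satisfies*
$$
r_m[\lambda^\circ]\ne0,\qquad\|r_m[\lambda^\circ]\|_{V'}\,\|h_m\|\ge\|r_m\|_{X'}\,\|h_m[\lambda^\circ]\| . \tag{4.3}
$$
*If each step consists of one sweep from such a function, then $\min_{j<m}\|u-u_j\|_Y\le Cm^{-1/d}\|f\|$, where $C$ depends only on $\Omega$ and the coefficients.*

The hypothesis of (i) holds if each member of a basis of $\mathcal T$ is used infinitely often. It holds almost surely for independent, identically distributed starting functions, provided that the support of their law spans a dense subspace.

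**Proposition 4.6 (Sharpness).** *Consider the heat equation, with $\Omega=(0,\pi)$ in (i) and (ii).*

*(i) For each $m=n^2\ge4$, there are a separable load and a run of the progressive method with exact modes such that $\|u-u_j\|_Y\ge\|f\|/(10\sqrt m)$ for all $j\le m$.*

*(ii) For $f(t,x)=\pi-x$, there is a constant $C$ such that $\|u-v\|_Y\ge e^{-C\sqrt m}$ for all large $m$ and all $v\in Y$ of rank at most $m$.*

*(iii) There is a constant $c=c(\Omega)>0$ with the following property. For each $m$, some load $f\neq0$ satisfies $\|u-v\|_Y\ge cm^{-1/d}\|f\|$ for all $v\in Y$ of rank at most $m$.*

**Remark 4.1 (Other data and discretization).** By linearity, a sum of $k$ separable loads can be treated term by term, at the price of a factor $k$ in the rank. An initial value $u^{\rm in}\in V$ with $Au^{\rm in}\in H$ contributes the separable load $-1\otimes Au^{\rm in}$ after subtraction. The proofs of Theorems 4.1–4.3 also apply when $V$ and $H$ are replaced by a finite element subspace, with its discrete dual norm and with mesh-independent constants.

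**Remark 4.2 (Scope).** We do not claim that Galerkin decompositions are unique, or that the alternating iteration converges. Time-dependent coefficients and additional parameters are not covered. For loads of rank at least two, we also leave open the behaviour of truncated sweeps when neither an update nor a splitting of the load is used.

## 5 Proof of the bound (4.1)

Consider an admissible sweep for the load $r=\rho\otimes g$, with output $z=\lambda\otimes w$. Put
$$
\nu:=\nu(\lambda^\circ),\quad\hat w:=(A+\nu)^{-1}g,\quad\mu:=\mu(\hat w),\quad\hat\lambda:=(D+\mu)^{-1}\rho,\quad\nu':=\nu(\hat\lambda),\quad s:=\mu+\nu .
$$
By (3.3), $w$ and $\lambda$ are nonzero multiples of $\hat w$ and $\hat\lambda$. Moreover,
$$
(g,\hat w)=s\|\hat w\|^2,\qquad(\rho,\hat\lambda)=(\mu+\nu')\|\hat\lambda\|^2. \tag{5.1}
$$
The second equation of (3.3) now gives $z=s\,\hat\lambda\otimes\hat w$. Using $D\hat\lambda=\rho-\mu\hat\lambda$ and $A\hat w=g-\nu\hat w$, we find
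$$
r-Lz=\rho_+\otimes g_+,\qquad\rho_+:=\rho-s\hat\lambda,\qquad g_+:=g-s\hat w. \tag{5.2}
$$
This is the factored residual of an ADI step with shifts $\mu$ and $\nu$, cf. [4]. It shows that the residuals remain separable. From (5.1) and (3.5), we obtain
$$
\|g_+\|^2=\|g\|^2-s^2\|\hat w\|^2,\qquad\|\rho_+\|^2=\|\rho\|^2-s(\mu+2\nu'-\nu)\|\hat\lambda\|^2\le\|\rho\|^2 .
$$
Since $g=A\hat w+\nu\hat w$ and $\mu\ge\alpha$,
$$
\|g\|_{V'}\le\big(M\mu^{1/2}+\nu\alpha^{-1/2}\big)\|\hat w\|\le M\alpha^{-1/2}s\|\hat w\| .
$$
Combining these relations for $r=r_m$ yields
$$
\|r_{m+1}\|^2\le\|r_m\|^2-\alpha M^{-2}\|r_m\|_{X'}^2 .
$$
Summation over $m$ and Lemma 2.1 give (4.1). The existence of a mode for each nonzero residual is the case $m=1$ of Theorem 4.1. ∎

## 6 Proof of Theorem 4.1

If $\operatorname{rank}u=m$, then $u$ itself is a Galerkin decomposition. We therefore assume that $\operatorname{rank}u>m$.

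Let $p$ and $q$ be real monic polynomials of degree $m$. Suppose that the roots of $p$ lie in the open left half-plane and those of $q$ in the closed left half-plane. Define the rational Krylov spaces
$$
\Lambda_p:=\operatorname{span}\{D^kp(D)^{-1}\rho\}_{0\le k<m},\qquad W_q:=\operatorname{span}\{A^kq(A)^{-1}g\}_{0\le k<m}. \tag{6.1}
$$
Both have dimension $m$. For $\Lambda_p$, this holds because $D$ has no eigenvalues. A linear dependence in $W_q$ would give an $A$-invariant subspace of dimension less than $m$ that contains $g$. This subspace would contain every $u(t)$, contrary to $\operatorname{rank}u>m$.

We write $D_\Lambda$ and $A_W$ for the $L^2$-orthogonal compressions of $D$ and $A$ to the indicated spaces. The next lemma is a two-sided form of the mirrored Ritz value condition of [12, 16].

**Lemma 6.1 (Matching polynomials).** *Suppose that*
$$
p(\zeta)=\det(\zeta+A_{W_q}),\qquad q(\zeta)=\det(\zeta+D_{\Lambda_p}). \tag{6.2}
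$$
*Then there is a Galerkin decomposition of rank $m$ with $\Lambda=\Lambda_p$ and $W=W_q$.*

*Proof.* Set $\phi:=p(D)^{-1}\rho$ and $\psi:=q(A)^{-1}g$, and define
$$
\rho_*:=(-1)^mq(-D)\phi,\qquad g_*:=(-1)^mp(-A)\psi .
$$
Since $A^k\psi\in W$ for $k<m$, we have $PA^k\psi=A_W^k\psi$ for $k\le m$. The Cayley–Hamilton theorem and (6.2) then give $Pg_*=0$. In the same way, $Q\rho_*=0$.

The polynomial $p(s)q(\zeta)-q(-s)p(-\zeta)$ vanishes for $s=-\zeta$. It therefore equals $(s+\zeta)\sum_{k,l<m}h_{kl}s^k\zeta^l$ for some real matrix $(h_{kl})$. Consequently,
$$
z:=\sum_{k,l<m}h_{kl}\,D^k\phi\otimes A^l\psi\qquad\text{satisfies}\qquad f-Lz=\rho_*\otimes g_*,
$$
which implies (3.1). Up to the signs of its columns, $(h_{kl})$ is the Bézout matrix of $p(s)$ and $q(-s)$. These polynomials have no common root, so the matrix is invertible and $z$ has rank $m$. ∎

It remains to solve (6.2). We first do so after discretizing in space.

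Let $V_N\subset V$ be nested finite-dimensional spaces with dense union. Let $A_N$, $g_N$ and $u^N$ be the corresponding Galerkin operator, $L^2$-projection of $g$, and semidiscrete solution. Then $u^N\to u$ in $L^2$, so $\operatorname{rank}u^N>m$ for large $N$. The preceding discussion therefore applies to the semidiscrete problem. Consider the nonempty compact convex set
$$
\mathcal K:=\{B\in\mathbb R^{m\times m}:\ \xi^{\top}B\xi\ge\alpha|\xi|^2\ \ \forall\,\xi,\quad|B|\le\|A_N\|\},
$$
where $|\cdot|$ denotes the Euclidean and spectral norms. Given $B\in\mathcal K$, let $p(\zeta):=\det(\zeta+B)$ and $q(\zeta):=\det(\zeta+D_{\Lambda_p})$. Their roots lie in the required half-planes. Map $B$ to the matrix of the compression of $A_N$ to the semidiscrete space $W_q$, in the Gram–Schmidt orthonormalization of the basis (6.1). This is a continuous map of $\mathcal K$ into itself. Brouwer's theorem gives a solution $(p_N,q_N)$ of the semidiscrete version of (6.2), and Lemma 6.1 gives a semidiscrete Galerkin decomposition $z^N$ of rank $m$.

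We claim that the roots of $p_N$ are bounded. Otherwise, along a subsequence, $p_N(-\mu_N)=0$ with $|\mu_N|\to\infty$. By (6.2), $\mu_N\in\Sigma$. The complexification of $\Lambda_{p_N}$ contains $(D+\mu_N)^{-1}\rho$. The energy estimate, (3.2) and (2.1) therefore give
$$
\alpha\|u^N-z^N\|\le\operatorname{dist}(\rho,\Lambda_{p_N})\,\|g\|\le(1+M)\,\varepsilon_\rho(|\mu_N|)\,\|g\|\to0 .
$$
Then $z^N\to u$, which contradicts $\operatorname{rank}u>m$.

We may thus assume that $p_N\to p$, where the roots of $p$ lie in $-\Sigma$. The basis of $\Lambda_{p_N}$ converges in $H^1(0,T)$, so $q_N\to q$ with $q(\zeta)=\det(\zeta+D_{\Lambda_p})$. By Céa's lemma,
$$
(A_N+\nu_N)^{-1}v_N\to(A+\nu)^{-1}v\quad\text{in }V
$$
whenever $V_N\ni v_N\to v$ in $H$, $\nu_N\to\nu$ and $\operatorname{Re}\nu_N\ge0$. For $k<m$, the operator $A_N^kq_N(A_N)^{-1}$ is a product of $k$ factors of the form $I-\nu_N(A_N+\nu_N)^{-1}$ and of $m-k\ge1$ such resolvents. Hence the semidiscrete basis of $W_{q_N}$ converges in $V$ to the basis of $W_q$. The latter is linearly independent, so the matrices of the compressions converge as well. Thus $(p,q)$ solves (6.2). ∎

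## 7 Proof of the bound (4.2)

Choose orthonormal bases $(\lambda_i)$ of $\Lambda$ and $(w_j)$ of $W$. Let $\Phi:\mathbb R^m\to\mathcal T$ and $\Psi:\mathbb R^m\to H$ be the associated isometries. Then $z=\sum_{i,j}S_{ij}\lambda_i\otimes w_j$ with an invertible matrix $S$. Define
$$
\mathsf D_{ik}:=(D\lambda_k,\lambda_i),\qquad\mathsf A_{jl}:=a(w_l,w_j),\qquad\mathsf x_i:=(\rho,\lambda_i),\qquad\mathsf y_j:=(g,w_j),
$$
and put $\rho_*:=(I-Q)\rho$ and $g_*:=(I-P)g$. By Lemmas 2.1 and 3.2,
$$
\|u-z\|_Y\le\gamma\|\rho_*\|\,\|g_*\|_{V'},\qquad\|g_*\|_{V'}\le\alpha^{-1/2}\|g\| . \tag{7.1}
$$
The Galerkin conditions (3.1) read
$$
D\Phi S+\Phi S\mathsf A^{\top}=\rho\,\mathsf y^{\top},\qquad A\Psi S^{\top}+\Psi S^{\top}\mathsf D^{\top}=g\,\mathsf x^{\top}. \tag{7.2}
$$
Set $\hat{\mathsf x}:=S^{-1}\mathsf x$ and $\hat{\mathsf y}:=S^{-\top}\mathsf y$. Splitting (7.2) along $\Lambda$, $W$ and their orthogonal complements gives
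$$
\mathsf DS+S\mathsf A^{\top}=\mathsf x\mathsf y^{\top}, \tag{7.3}
$$
$$
D\Phi=\Phi\mathsf D+\rho_*\hat{\mathsf y}^{\top},\qquad A\Psi=\Psi\mathsf A+g_*\hat{\mathsf x}^{\top}. \tag{7.4}
$$
The symmetric parts of $\mathsf D$ and $\mathsf A-\alpha$ are positive semidefinite.

In the next two lemmas, we fix $\kappa>\alpha$ and assume that *all eigenvalues of $\mathsf A$ have modulus less than $\kappa$*. Put $\bar\kappa:=m\kappa$. Then $\operatorname{tr}\mathsf A\le\bar\kappa$, and hence
$$
\|\Psi\xi\|_V^2=\xi^{\top}\mathsf A\xi\le\bar\kappa|\xi|^2\quad\forall\,\xi\in\mathbb R^m,\qquad|\mathsf A|\le M\bar\kappa. \tag{7.5}
$$
We also introduce the contraction $J:=\kappa(D+\kappa)^{-1}$ on $\mathcal T$.

**Lemma 7.1 (Residual and smallest singular value).** *We have*
$$
\|J\rho_*\|\,\|g_*\|_{V'}\le12M^2\alpha^{-3/2}\bar\kappa^2\,\sigma_{\min}(S).
$$

*Proof.* The second identity in (7.4), together with (7.5), gives
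$$
|\hat{\mathsf x}|\,\|g_*\|_{V'}\le M\bar\kappa^{1/2}+\alpha^{-1/2}M\bar\kappa\le2M\alpha^{-1/2}\bar\kappa. \tag{7.6}
$$
Put $\tilde{\mathsf y}:=(\mathsf D+\kappa)^{-\top}\hat{\mathsf y}$. The first identity in (7.4) can be rewritten as
$$
(J\rho_*)\,\tilde{\mathsf y}^{\top}=\kappa\Phi(\mathsf D+\kappa)^{-1}-J\Phi .
$$
Both terms on the right are contractions, so
$$
|\tilde{\mathsf y}|\,\|J\rho_*\|\le2. \tag{7.7}
$$
Multiplying (7.3) by $S^{-1}$ on both sides gives $S^{-1}\mathsf D+\mathsf A^{\top}S^{-1}=\hat{\mathsf x}\hat{\mathsf y}^{\top}$. Therefore $Z:=S^{-1}(\mathsf D+\kappa)^{-1}$ solves
$$
Z\mathsf D+\mathsf A^{\top}Z=\hat{\mathsf x}\tilde{\mathsf y}^{\top}.
$$
Taking the Frobenius inner product with $Z$ shows that $|Z|\le\alpha^{-1}|\hat{\mathsf x}||\tilde{\mathsf y}|$. Since $S^{-1}=\hat{\mathsf x}\tilde{\mathsf y}^{\top}+(\kappa-\mathsf A^{\top})Z$, we obtain
$$
\sigma_{\min}(S)^{-1}=|S^{-1}|\le3M\alpha^{-1}\bar\kappa\,|\hat{\mathsf x}||\tilde{\mathsf y}| .
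$$
Multiply by $\|J\rho_*\|\|g_*\|_{V'}$ and apply (7.6) and (7.7). ∎

The next proof follows the usual rational-function argument for matrices of low displacement rank, see [2]. It uses the Crouzeix–Palencia theorem [10]: if a rational function $R$ has no poles on the numerical range of a matrix $B$, then $|R(B)|$ is at most $1+\sqrt2$ times the maximum of $|R|$ on that set.

**Lemma 7.2 (Decay of the smallest singular value).** *Let $n:=\lceil\log_2(M\bar\kappa/\alpha)\rceil$ and $\ell:=\lfloor(m-1)/n\rfloor$. Then*
$$
\sigma_{\min}(S)\le(1+\sqrt2)\,\alpha^{-1}\|f\|\,e^{-4\ell/(9M)} .
$$

*Proof.* Testing (7.3) with $S$ gives $|S|\le\alpha^{-1}\|f\|$. For $\theta>0$, let $C_\theta(\zeta):=(\zeta-\theta)/(\zeta+\theta)$. By (7.3),
$$
(\mathsf D+\theta)S(\mathsf A^{\top}+\theta)-(\mathsf D-\theta)S(\mathsf A^{\top}-\theta)=2\theta\,\mathsf x\mathsf y^{\top}.
$$
Thus $S-C_\theta(\mathsf D)SC_\theta(\mathsf A^{\top})$ has rank at most one. Let $R:=\prod_{i=0}^{n-1}(C_{2^i\alpha})^\ell$. By telescoping, $S-R(\mathsf D)SR(\mathsf A^{\top})$ has rank at most $n\ell\le m-1$. Since $|C_\theta(\mathsf D)|\le1$, it follows that $\sigma_{\min}(S)\le|S|\,|R(\mathsf A)|$.

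Let $\zeta$ belong to the numerical range of $\mathsf A$. Then $\zeta\in\Sigma$ and $\alpha\le|\zeta|\le2^n\alpha$. Hence some $\theta=2^i\alpha$ with $0\le i<n$ satisfies $\theta\le|\zeta|\le2\theta$, and
$$
|C_\theta(\zeta)|^2=1-\frac{4\theta\operatorname{Re}\zeta}{|\zeta+\theta|^2}\le1-\frac{4\theta|\zeta|}{M(|\zeta|+\theta)^2}\le1-\frac8{9M}.
$$
The other factors have modulus at most one. So $|R(\zeta)|\le e^{-4\ell/(9M)}$, and the Crouzeix–Palencia theorem completes the proof. ∎

**Proof of (4.2).** Choose $\kappa:=\alpha e^{\delta\sqrt m}$. There is $m_0=m_0(M)$ such that $n\le2\delta\sqrt m$ and $\ell\ge\sqrt m/(3\delta)$ for $m\ge m_0$. For $m<m_0$, the bound follows from (7.1) and $\|\rho_*\|\le\|\rho\|$. Let $m\ge m_0$.

Suppose first that $\mathsf A^{\top}\xi=\mu\xi$ with $\xi\ne0$ and $|\mu|\ge\kappa$. Then $\mu\in\Sigma$, and (7.2) gives $(D+\mu)\Phi S\xi=(\mathsf y^{\top}\xi)\rho$. Since $\Phi S\xi\neq0$, the function $(D+\mu)^{-1}\rho$ belongs to the complexification of $\Lambda$. By (2.1), $\|\rho_*\|\le(1+M)\varepsilon_\rho(\kappa)$, and (4.2) follows from (7.1).

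Otherwise, Lemmas 7.1 and 7.2 apply. Since $4/(27M\delta)=16\delta/3$, they give
$$
\|J\rho_*\|\,\|g_*\|_{V'}\lesssim\alpha^{-1/2}\|f\|\,m^2e^{(2-16/3)\delta\sqrt m}\lesssim\alpha^{-1/2}\|f\|\,e^{-2\delta\sqrt m}. \tag{7.8}
$$
It remains to remove $J$. We have $\rho_*=J\rho_*+\kappa^{-1}DJ\rho_*$. For $\eta\in H^1_0(0,T)$, integration by parts yields
$$
\|\rho_*\|^2=(\rho,\rho_*)=(\rho-\eta,\rho_*)+(\eta-\kappa^{-1}\eta',J\rho_*).
$$
Using $\|J\rho_*\|\le\|\rho_*\|$ and taking the infimum over $\eta$, we find $\|\rho_*\|^2\le2\varepsilon_\rho(\kappa)\|\rho_*\|+\|\rho\|\|J\rho_*\|$. Hence
$$
\|\rho_*\|\le2\varepsilon_\rho(\kappa)+\big(\|\rho\|\,\|J\rho_*\|\big)^{1/2}.
$$
Multiplying by $\|g_*\|_{V'}$ and using (7.1) and (7.8) gives (4.2). ∎

## 8 Proof of Theorem 4.4

A translating load also underlies the stationary counterexample in [8], which is analysed there by Fourier series. The following argument needs no periodicity.

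Suppose that $\lambda\otimes w$ is a Galerkin mode, and let $\mu:=\mu(w)$. The time equation is
$$
\|w\|^2(\lambda'+\mu\lambda)=(g_1,w)\cos\omega t+(g_2,w)\sin\omega t,\qquad\lambda(0)=0 .
$$
After moving a scalar factor from $\lambda$ to $w$, we therefore have
$$
\lambda(t)=\cos(\omega t-\theta)-e^{-\mu t}\cos\theta
$$
for some $\theta$. Then $\lambda'+\mu\lambda$ is a sinusoid of amplitude $(\omega^2+\mu^2)^{1/2}\ge\omega$. The right-hand side of the time equation has amplitude at most $G\|w\|$. Hence $\|w\|\le G/\omega$.

The space equation reads $f[\lambda]=\|\lambda\|^2Aw+\frac12\lambda(T)^2w$. Since $|\lambda|\le2$ and $\|A^{-1}\|_{H\to H}\le1/\alpha$, it implies
$$
\|A^{-1}f[\lambda]\|\le\Big(4T+\frac2\alpha\Big)\frac G\omega. \tag{8.1}
$$
On the other hand, direct integration gives
$$
\Big|\int_0^T\lambda(t)e^{i\omega t}\,\mathrm dt-\frac T2e^{i\theta}\Big|\le\frac1{2\omega}+\frac2\omega .
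$$
The real and imaginary parts of this integral are the coefficients of $g_1$ and $g_2$ in $f[\lambda]$. Therefore
$$
\|A^{-1}f[\lambda]\|\ge\frac{T\sigma}2-\frac{5G}{2\alpha\omega}.
$$
Together with (8.1), this gives $\omega\le(8+9/(\alpha T))G/\sigma$, contrary to the hypothesis. ∎

## 9 Proof of Theorem 4.5

Testing (3.6) with $u_m$ and with $\partial_tu_m$ gives
$$
\|u_m\|_X^2+\tfrac12\|u_m(T)\|^2=(f,u_m), \tag{9.1}
$$
$$
\|\partial_tu_m\|^2+\tfrac12\|K^{1/2}\nabla u_m(T)\|^2=(f-\boldsymbol b\cdot\nabla u_m-c_0u_m,\ \partial_tu_m). \tag{9.2}
$$
In particular, $\|u_m\|_X+\|\partial_tu_m\|\le C\|f\|$.

Let $W_\infty$ be the closure of $\bigcup_mW_m$ in $V$. Every weak limit point of $(u_m)$ in $X\cap H^1(0,T;H)$ takes values in $W_\infty$, vanishes at $t=0$, and satisfies (3.6) for all $v\in W_\infty$. By the energy estimate, there is only one such function $u_\infty$, so the whole sequence converges weakly to it. Since $u_\infty$ also satisfies (9.1), the convergence is strong in $X$. The residual $r_\infty:=f-Lu_\infty$ satisfies
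$$
r_\infty\langle v\rangle=0\qquad\forall\,v\in W_\infty. \tag{9.3}
$$

**Lemma 9.1 (Continuity of a sweep).** *Suppose that, along a subsequence, $\eta_m\to\eta$ in $C[0,T]$ with $r_\infty[\eta]\ne0$. Then the sweep for $r_m$ from $\eta_m$ is defined for large $m$. Its output converges in $V\times C[0,T]$ to the output $(w,\lambda)$ of the sweep for $r_\infty$ from $\eta$.*

*Proof.* The functions $(\partial_tu_m)[\eta_m]$ converge weakly in $H$, hence strongly in $V'$ by compactness. Since $u_m\to u_\infty$ in $X$, it follows that $r_m[\eta_m]\to r_\infty[\eta]$ in $V'$. Also $\nu(\eta_m)\to\nu(\eta)$. So the space functions $w_m$ converge in $V$ to $w\neq0$.

Consequently, $\mu(w_m)\to\mu(w)$ and $r_m\langle w_m\rangle\rightharpoonup r_\infty\langle w\rangle$ in $\mathcal T$. By (3.3), the time functions converge to $\lambda$ weakly in $H^1(0,T)$, and therefore uniformly. ∎

**Proof of (i).** Suppose that $r_\infty[\eta]\neq0$ for some cluster point $\eta$ of $(\lambda_m^\circ)$. Choose a subsequence along which $\lambda_m^\circ\to\eta$ and $k_m=k$ is constant. By (3.4), Lemma 9.1 can be applied $k$ times. The functions added to $W_m$ therefore converge in $V$ to some $w$ with $r_\infty\langle w\rangle\ne0$. But $w\in W_\infty$, which contradicts (9.3). Thus $r_\infty[\eta]=0$ for every cluster point. By density, $r_\infty=0$ and $u_\infty=u$.

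We now know that $u_m\to u$ in $X$, and that $(\partial_tu_m,K^{1/2}\nabla u_m(T))$ converges weakly in $L^2$ to the corresponding pair for $u$. Both $\partial_tu$ and $\nabla\cdot(K\nabla u)$ belong to $L^2(0,T;H)$, so $u$ satisfies (9.2) by the chain rule [7, Lemma 3.3]. The right-hand sides of (9.2) converge to that for $u$. Hence the weak convergence is strong, and $u_m\to u$ in $Y$. ∎

**Proof of (ii).** Suppose that the inequality in (4.3) fails for every normalized sine function with $r_m[\lambda^\circ]\ne0$. Squaring and summing over these functions contradicts Parseval's identity for $r_m$ and $h_m$. So a suitable starting function exists.

For the rate, we use a volume argument of the kind used for reduced bases in [11]. We may assume that $r_j\ne0$ for all $j<m$, and that $\|\lambda_j^\circ\|=1$. Since $\nu(\lambda^\circ_j)=0$, the function added to $W_j$ is
$$
w=A^{-1}r_j[\lambda_j^\circ]=A^{-1}h_j[\lambda_j^\circ]-u_j[\lambda_j^\circ],\qquad\text{where }u_j[\lambda_j^\circ]\in W_j .
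$$
By (3.6), $a(w,v)=0$ for all $v\in W_j$. Therefore
$$
\operatorname{dist}_V(w,W_j)\ge M^{-1}\|w\|_V\ge M^{-2}\|r_j[\lambda_j^\circ]\|_{V'}>0 .
$$
In particular, $h_j[\lambda_j^\circ]\neq0$. Put $e_j:=h_j[\lambda_j^\circ]/\|h_j[\lambda_j^\circ]\|$. Then $W_j=\operatorname{span}\{A^{-1}e_i\}_{i<j}$. From (4.3) and $\|h_j\|\le C\|f\|$, we obtain
$$
\|r_j\|_{X'}\le C\|f\|\operatorname{dist}_V(A^{-1}e_j,W_j).
$$
The product of these distances over $j<m$ is the volume spanned in $V$ by $A^{-1}e_0,\dots,A^{-1}e_{m-1}$. Since the $e_j$ are unit vectors, this volume is at most the product of the first $m$ singular values of $A^{-1}:H\to V$. By Weyl's law, the $j$-th singular value is $O(j^{-1/d})$. Hence
$$
\prod_{j<m}\|r_j\|_{X'}\le(C\|f\|)^m(m!)^{-1/d}.
$$
Taking $m$-th roots and applying Lemma 2.1 completes the proof. ∎

## 10 Proof of Proposition 4.6

Let $\varphi_k$ be the normalized Dirichlet eigenfunctions, with eigenvalues $a_k$. On $(0,\pi)$, we have $a_k=k^2$. By Lemma 2.1, the $Y$-norm of the error equals the $X'$-norm of the residual.

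**Proof of (i).** The spatial part of the construction is the classical worst-case zigzag of gradient methods. Put $\mu:=2m/(m+1)$ and $\vartheta:=(m-1)/(m+1)$. For $0\ne\chi\in C_c^\infty(0,T)$ and $0\le j\le m$, define
$$
\rho_j:=D^j(D+\mu)^{m-j}\chi,\qquad g_j:=\vartheta^j\big((-1)^j\varphi_1+n\varphi_n\big),\qquad f:=\rho_0\otimes g_0 .
$$
For $j<m$, the function $\hat\lambda:=(D+\mu)^{-1}\rho_j$ vanishes at $T$, and $\hat w:=A^{-1}g_j$ satisfies $\mu(\hat w)=\mu$. Hence $\mu\hat\lambda\otimes\hat w$ is a Galerkin mode for $\rho_j\otimes g_j$. By (5.2), the next residual is $\rho_{j+1}\otimes g_{j+1}$. It follows that
$$
\frac{\|u-u_j\|_Y}{\|f\|}=\frac{\|\rho_j\|}{\|\rho_0\|}\cdot\frac{\sqrt2\,\vartheta^j}{\sqrt{m+1}} .
$$
Take $\chi(t)=\chi_0(t)\sin\omega t$ with a fixed $\chi_0\neq0$. Then $\|\rho_j\|/\|\rho_0\|\to1$ as $\omega\to\infty$. Since $\vartheta^m\ge(3/5)^4$ for $m\ge4$, the claim follows for large $\omega$. ∎

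**Proof of (ii).** Up to a constant factor, $f=1\otimes g$ with $g=\sum_kk^{-1}\varphi_k$. Then
$$
u=1\otimes A^{-1}g-y,\qquad y:=\frac1{\sqrt2}\sum_kk^{-4}E_k\otimes\varphi_k,\qquad E_k(t):=\sqrt2\,ke^{-k^2t}.
$$
It suffices to bound from below the $n$-th singular value $\sigma_n(y)$ in $L^2$, where $n:=m+2\ge4$.

Let $k_j:=\lfloor ne^{j/\sqrt n}\rfloor$ for $1\le j\le n$. Then $|\ln(k_i/k_j)|\ge|i-j|/(2\sqrt n)$. By Cauchy's determinant formula, the distance in $L^2(0,\infty)$ from $E_{k_i}$ to the span of the other $E_{k_j}$ equals
$$
\prod_{j\ne i}\frac{|k_i^2-k_j^2|}{k_i^2+k_j^2}\ge\prod_{l\ge1}\tanh^2\frac l{2\sqrt n}\ge\exp\Big(-4\sqrt n\int_0^\infty\ln\coth s\,\mathrm ds\Big)=e^{-\pi^2\sqrt n/2}.
$$
The inverse of the Gram matrix of these functions thus has trace at most $ne^{\pi^2\sqrt n}$. Restricting them to $(0,T)$ changes the Gram matrix by at most $ne^{-2n^2T}$ in norm. For large $n$, its smallest eigenvalue is therefore at least $e^{-\pi^2\sqrt n}/(2n)$. Projecting $y$ onto the span of the $\varphi_{k_j}$ gives
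$$
\sigma_n(y)\ge\frac{k_n^{-4}}{2\sqrt n}\,e^{-\pi^2\sqrt n/2}\ge e^{-C\sqrt m}. \qquad∎
$$

**Proof of (iii).** Take $f:=\sum_{k\le4m}\rho_k\otimes\varphi_k$ with orthonormal $\rho_k$. Its singular values in $X'$ are $a_k^{-1/2}$ for $k\le4m$. If $v$ has rank at most $m$, then $Lv$ has rank at most $2m$. The Eckart–Young theorem gives
$$
\|f-Lv\|_{X'}^2\ge\frac{2m}{a_{4m}}=\frac{\|f\|^2}{2a_{4m}},
$$
and Weyl's law completes the proof. ∎
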